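\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Critical points of random polynomials: a short proof]{A short proof of Kabluchko's theorem on critical points of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a polynomial whose $n$ roots are drawn independently from an arbitrary probability measure $\mu$ on $\C$. Kabluchko proved that the empirical measure of the zeros of $P_n'$ tends to $\mu$ in probability. We give a short elementary proof. With $L_n=P_n'/P_n$, the normalized Cauchy transforms of the critical points and of the roots differ by $L_n'/(nL_n)$. This quotient tends to zero because, in measure, $|L_n'|$ is at most of order $n^{4/3}$, while $|L_n|$ is of larger order than $n^{1/3}$.
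\end{abstract}
\maketitle

\section{Statement of the result}\label{sec:result}

The zeros of the derivative of a polynomial are called its critical points. By the Gauss--Lucas theorem they lie in the convex hull of the roots, but they need not be distributed like the roots: the critical points of $z^n-1$ are all at the origin. Pemantle and Rivin~\cite{PR} conjectured that such behavior disappears when the roots are sampled independently. Let $X_1,X_2,\ldots$ be independent complex random variables with common law $\mu$, defined on a probability space $(\Omega,\mathcal F,\P)$. For $n\geq 2$ put
$$
P_n(z)=\prod_{k=1}^n(z-X_k),
\qquad
\mu_n=\frac1{n-1}\sum_{j=1}^{n-1}\delta_{W_j},
$$
where $W_1,\ldots,W_{n-1}$ are the critical points of $P_n$, listed with multiplicity.

\begin{theorem}[Kabluchko~\cite{Kab}]\label{theo:main}
For every probability measure $\mu$ on $\C$, we have $\mu_n\to\mu$ in probability as $n\to\infty$.
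\end{theorem}

The convergence refers to the weak topology on probability measures on $\C$. Thus the claim is that $\P[\mu_n\in U]\to1$ for each weak neighborhood $U$ of $\mu$.

The cases of finite $1$-energy and of measures on the unit circle are due to Pemantle and Rivin~\cite{PR} and to Subramanian~\cite{Sub}, respectively. Kabluchko's general proof studies $\frac1n\log|P_n'/P_n|$. Its longest part is a tightness estimate, obtained from the Poisson--Jensen formula and from bounds on suitably chosen circles. Angst, Malicet and Poly~\cite{AMP} proved almost sure convergence, using Jensen's formula, M\"obius transformations and a multidimensional Kolmogorov--Rogozin inequality. Zhu~\cite{Zhu} extended this to derivatives of order $o(n)$, using compactness of subharmonic functions, capacities and Vapnik--Chervonenkis bounds. Jalowy~\cite{Jal} treats such derivatives through Cauchy transforms and leave-one-out recursions, under logarithmic moment conditions on $\mu$. He also lists Totik's paper~\cite{Tot}, which we have not been able to consult, as a source for the case of one derivative. Our purpose is a simpler proof of Theorem~\ref{theo:main}; we do not reprove these stronger results.

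We use no logarithmic potentials and no form of Jensen's formula. Apart from basic measure theory and the law of large numbers, the one result we quote is the Cauchy--Pompeiu formula~\cite[Lemma~20.3]{Rud}: if $\varphi$ is a smooth compactly supported function on $\C$, then
\begin{equation}\label{eq:pompeiu}
\varphi(x)=-\frac1\pi\int_{\C}\frac{\bar\partial\varphi(z)}{z-x}\,d\lambda(z)
\qquad\text{for all }x\in\C.
\end{equation}
Here $\lambda$ is planar Lebesgue measure and $\bar\partial=\partial/\partial\bar z$.

Several ingredients are borrowed. The idea of bounding $P_n'/P_n$ from below by anti-concentration is Kabluchko's. As in~\cite{Kab}, which follows Tao and Vu~\cite{TV} here, we pass from convergence in measure to convergence of integrals by means of a higher moment. Identity~\eqref{eq:G} below and the local $L^p$ bound for Cauchy transforms are standard; see~\cite[Lemma~1.6]{Tao} and~\cite[Section~2.2]{Jal}. What we have not seen elsewhere is the observation that the quotient in~\eqref{eq:G} can be estimated directly, for every $\mu$, by bounding its numerator and denominator separately.

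\section{Proof}

\subsection{Method of proof}
We work with the rational function $L_n=P_n'/P_n$ and its derivative:
\begin{equation}\label{eq:L}
L_n(z)=\sum_{k=1}^n\frac1{z-X_k},
\qquad
L_n'(z)=-\sum_{k=1}^n\frac1{(z-X_k)^2}.
\end{equation}
Since $L_n'/L_n=P_n''/P_n'-P_n'/P_n$, we have
\begin{equation}\label{eq:G}
G_n(z):=\frac{L_n'(z)}{nL_n(z)}
=\frac1n\sum_{j=1}^{n-1}\frac1{z-W_j}-\frac1n\sum_{k=1}^n\frac1{z-X_k}.
\end{equation}
These functions are rational in $z,X_1,\ldots,X_n$, hence jointly measurable on $\Omega\times\C$. For each outcome they are defined at all but finitely many $z$, and we ignore the remaining points when integrating.

The first lemma says that the denominator of $G_n$ is large. The second, which we deduce from it, says that $G_n$ is small.

\begin{lemma}\label{lem:large}
If $z$ is not an atom of $\mu$, then for every $M>0$,
$$
\lim_{n\to\infty}\P\bigl[|L_n(z)|\leq Mn^{1/3}\bigr]=0.
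$$
\end{lemma}

\begin{lemma}\label{lem:small}
For every disk $K\subset\C$,
$$
\lim_{n\to\infty}\E\int_K|G_n|\,d\lambda=0.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\varphi$ be smooth and supported in a disk $K$. Applying~\eqref{eq:pompeiu} at each $W_j$ and each $X_k$, and using~\eqref{eq:G}, we get
$$
\frac{n-1}{n}\int_\C\varphi\,d\mu_n-\frac1n\sum_{k=1}^n\varphi(X_k)
=-\frac1\pi\int_K G_n\,\bar\partial\varphi\,d\lambda .
$$
The right-hand side tends to $0$ in probability by Lemma~\ref{lem:small}. By the law of large numbers, it follows that $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ in probability.

Now fix a countable family of such functions $\varphi$ that is uniformly dense in $C_0(\C)$. Every subsequence has a further subsequence along which, almost surely, the convergence holds for the whole family. Along it $\mu_n\to\mu$ vaguely, and hence weakly, since $\mu_n$ and $\mu$ are probability measures. This is the subsequence criterion for convergence in probability.
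\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}
The lemma is a weak form of the Kolmogorov--Rogozin inequality. We prove it directly, by the classical method of characteristic functions (compare~\cite{Ess}).

If $\mu=\delta_a$, then $L_n(z)=n/(z-a)$ and the claim is clear. Otherwise $1/(z-X_1)$ is not a.s.\ constant, so either its real part or its imaginary part is not a.s.\ constant. Let $\xi_k$ be the corresponding part of $1/(z-X_k)$, let $\chi(t)=\E e^{it\xi_1}$, and put $S_n=\xi_1+\dots+\xi_n$. Then $|S_n|\leq|L_n(z)|$.

Fix a real $t\neq0$. From $|\chi(s)|^2=\E\cos(s(\xi_1-\xi_2))$ and $u\leq e^{-(1-u)}$ we obtain
$$
|\chi(tn^{-1/3})|^{2n}\leq e^{-\E Z_n},
\qquad
Z_n:=n\Bigl(1-\cos\frac{t(\xi_1-\xi_2)}{n^{1/3}}\Bigr)\geq0 .
$$
On the event $\{\xi_1\neq\xi_2\}$, which has positive probability, $Z_n\sim\frac12t^2(\xi_1-\xi_2)^2n^{1/3}\to\infty$. Fatou's lemma gives $\E Z_n\to\infty$, and so $\chi(tn^{-1/3})^n\to0$. By Markov's inequality and the Fourier transform of the Gaussian,
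\begin{align*}
\P\bigl[|S_n|\leq Mn^{1/3}\bigr]
&\leq e^{M^2/2}\,\E\exp\Bigl(-\frac{S_n^2}{2n^{2/3}}\Bigr)\\
&=\frac{e^{M^2/2}}{\sqrt{2\pi}}\int_\R\chi(tn^{-1/3})^n\,e^{-t^2/2}\,dt .
\end{align*}
The last integral tends to $0$ by dominated convergence. \qed

\subsection{Proof of Lemma~\ref{lem:small}}
Treating $|z-x|<1$ and $|z-x|\geq1$ separately, we see that
$$
\int_K|z-x|^{-3/2}\,d\lambda(z)\leq C:=4\pi+\lambda(K)
\qquad\text{for all }x\in\C.
$$
This has two consequences, both valid for every position of the roots:
\begin{equation}\label{eq:bounds}
\int_K|L_n'|^{3/4}\,d\lambda\leq Cn,
\qquad
\|G_n\|_{L^{3/2}(K)}\leq2C^{2/3}.
\end{equation}
The first follows from~\eqref{eq:L} and the subadditivity of $u\mapsto u^{3/4}$. The second is the triangle inequality, applied to the $2n-1$ terms on the right of~\eqref{eq:G}.

Let $\nu$ be the finite measure $\P\otimes\lambda$ on $\Omega\times K$, and fix $\eps,M>0$. Wherever $|G_n|>\eps$, we have either $|L_n|\leq Mn^{1/3}$ or $|L_n'|>\eps Mn^{4/3}$. Hence Fubini's theorem, Markov's inequality and the first bound in~\eqref{eq:bounds} give
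$$
\nu\{|G_n|>\eps\}
\leq\int_K\P\bigl[|L_n(z)|\leq Mn^{1/3}\bigr]\,d\lambda(z)+\frac{C}{(\eps M)^{3/4}} .
$$
Since $\mu$ has at most countably many atoms, the integral tends to $0$ by Lemma~\ref{lem:large} and bounded convergence. As $M$ is arbitrary, $\nu\{|G_n|>\eps\}\to0$. Finally, by H\"older's inequality and the second bound in~\eqref{eq:bounds},
$$
\E\int_K|G_n|\,d\lambda
\leq\eps\lambda(K)+2C^{2/3}\,\nu\{|G_n|>\eps\}^{1/3}.
$$
Letting $n\to\infty$ and then $\eps\to0$ proves the lemma. \qed

\end{document}
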